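\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,mathrsfs,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ct}{\mathcal{C}_3}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the symmetric Laman Theorem\\ for three-fold rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulze characterized the graphs whose generic realizations with three-fold rotational symmetry in the plane are isostatic. He did so in three ways: by the Laman conditions together with the absence of fixed vertices, by symmetric Henneberg moves, and by symmetric tree partitions.

We give a short, self-contained proof of the whole theorem. Its main step is a dimension count, obtained by multiplying a self-stress by the angular velocities of the bars in an infinitesimal motion. The count yields the Laman-type characterization directly, without induction and without Laman's Theorem. It also supplies the reduction step for the Henneberg-type characterization.
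\end{abstract}

\section{Introduction}

An \emph{isostatic} bar and joint framework is one that is infinitesimally rigid and has no bar to spare. Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman} showed that for generic frameworks in the plane this property is decided by counting edges. Symmetric frameworks need not be generic, and Connelly, Fowler, Guest, Schulze and Whiteley \cite{cfgsw} found further necessary conditions for them, which concern the joints and bars fixed by the symmetry. They conjectured that there are no other obstructions when the framework is as generic as its symmetry allows. Schulze \cite{S} proved this for the rotation group $\Ct$ of order three, in a theorem that also contains symmetric forms of the characterizations of Henneberg \cite{Henneberg} and Crapo \cite{Crapo}.

The proof in \cite{S} has two demanding steps. One removes an orbit of vertices of valence $3$, using Laman's Theorem and two rounds of counts on unions and intersections of subgraphs. The other builds an isostatic realization from a collapsed one by repeatedly separating joints, following Tay \cite{Tay}. The second step can be replaced by a geometric analysis of each Henneberg move \cite{Sthesis}. Schulze and Tanigawa \cite{ST} later characterized infinitesimal rigidity under $\Ct$ by means of gain graphs and three orbit matrices, again through an inductive construction (see also \cite{LS}). More proofs are available for the different problem in which only symmetric motions are admitted \cite{MT,JKT,Tanigawa,Bernstein}. The short ones rest on a general theorem about Dilworth truncations, in the tradition of Lov\'asz and Yemini \cite{LY}, or about Hadamard products of linear spaces (see also \cite{ADT}).

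In this paper, one observation replaces both steps. In an infinitesimal motion of a plane framework, each bar turns with some angular velocity. Multiply a self-stress, bar by bar, by these velocities. If the framework is generic for its symmetry and the product is symmetric, then the product is again a self-stress. A minimal dependent symmetric subframework has few self-stresses, so it has few motions, so it has too many bars. This proves the conjecture for $\Ct$. The same count shows that a dependent framework carries a \emph{symmetric} self-stress. An orbit of three bars can therefore be handled like a single bar, and the usual linear algebra argument for removing a vertex of valence $3$ applies.

The new part of the argument consists of Lemmas \ref{product} and \ref{key} and their use in Lemmas \ref{iitoi} and \ref{iitoiii}. It starts from a classical fact about matrices of maximal rank \cite{Flanders}, which in rigidity theory is the infinitesimal form of Connelly's result that the self-stresses of a generic framework are shared by all equivalent frameworks \cite{Connelly}. The other implications are routine and follow known lines. We include their proofs, so that nothing beyond linear algebra is assumed.

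\section{Definitions and preliminaries from rigidity theory}

\subsection{Graphs}

Graphs are finite and simple. A graph $G$ is \emph{sparse} if $|E(H)|\le 2|V(H)|-3$ for every subgraph $H$ with at least two vertices. It satisfies the \emph{Laman conditions} if it is sparse and $|E(G)|=2|V(G)|-3$.

\subsection{Infinitesimal rigidity}

A \emph{framework} $(G,p)$ consists of a graph $G$ and a map $p:V(G)\to\mathbb{R}^2$ that sends adjacent vertices to distinct points. A \emph{field} is a map $u:V(G)\to\mathbb{C}^2$. For an edge $e=\{a,b\}$ we write $u_e=u(a)-u(b)$. The order of $a$ and $b$ will not matter, provided it is used consistently. The dot product is extended bilinearly to $\mathbb{C}^2$, and $J$ denotes the rotation by $\pi/2$.

The \emph{rigidity matrix} $\R(G,p)$ maps fields to functions on $E(G)$ by
\[
\big(\R(G,p)u\big)(e)=p_e\cdot u_e .
\]
It is defined for every map $p$, and it is linear in $p$. The elements of its kernel are the \emph{(infinitesimal) motions}. Those of the form $\alpha Jp+t$, with $\alpha$ a scalar and $t$ a constant field, are the \emph{rigid motions}. A \emph{self-stress} is a function $s:E(G)\to\mathbb{C}$ that annihilates the image of $\R(G,p)$ under the pairing $\langle s,f\rangle=\sum_e s(e)f(e)$. We identify the self-stresses of a subgraph with the self-stresses of $G$ that vanish outside it.

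\begin{defin}
A framework is \emph{infinitesimally rigid} if all its motions are rigid, \emph{independent} if its only self-stress is $0$, and \emph{isostatic} if it has both properties.
\end{defin}

Since $\R(G,p)$ is real, the use of complex scalars does not affect these notions.

\begin{remark}\label{maxwell}
The rigid motions of a framework with at least one bar form a space of dimension $3$. Applying this to subgraphs gives Maxwell's rule: the graph of an independent framework is sparse.
\end{remark}

If $u$ is a motion of a framework, then $u_e$ is orthogonal to the non-zero real vector $p_e$. Hence
\[
u_e=\lambda_u(e)\,Jp_e
\]
for a unique scalar $\lambda_u(e)$, the \emph{angular velocity} of $e$. The function $\lambda_u$ depends linearly on $u$, and it is zero exactly when $u$ is constant on each component of $G$.

\subsection{Henneberg moves and tree partitions}

A \emph{vertex addition} joins a new vertex to two old ones. An \emph{edge split} deletes an edge and joins a new vertex to its two ends and to a third old vertex. A \emph{3Tree2 partition} of $G$ consists of three trees $T_0,T_1,T_2\subseteq G$ such that every edge lies in exactly one of them and every vertex in exactly two. It is \emph{proper} if no set of two or more vertices is the vertex set of subtrees of two different $T_i$. We recall two standard facts.

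\begin{remark}\label{moves}
Both moves preserve sparsity. Indeed, take a subgraph that has at least three vertices and contains the new one. Delete the new vertex and, if it had valence $3$ in the subgraph, restore the split edge. The result is a subgraph of the old graph with one vertex fewer and at most two edges fewer.
\end{remark}

\begin{remark}\label{trees}
A graph with a 3Tree2 partition has $2|V(G)|-3$ edges, and the partition is proper if and only if the graph is sparse. Indeed, a non-empty set $X\subseteq V(G)$ induces $2|X|-\kappa$ edges, where $\kappa$ is the total number of components of the three forests that $X$ induces in the $T_i$. For $X=V(G)$ we have $\kappa=3$. In general, each vertex of $X$ lies in two of these components. So $\kappa\ge2$, with equality exactly when $X$ is the vertex set of subtrees of two different $T_i$.
\end{remark}

\section{Frameworks with three-fold symmetry}

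Let $C_3$ be the rotation by $2\pi/3$ about the origin, and let $\Ct$ be the group it generates. From now on $G$ is a graph with at least three vertices, $K$ is the complete graph on $V(G)$, $\Phi:\Ct\to\mathrm{Aut}(G)$ is a homomorphism, and $\gamma=\Phi(C_3)$. The number of vertices fixed by $\gamma$ is denoted by $j_\gamma$. Since $\gamma^3$ is the identity, an edge of $K$ is fixed by $\gamma$ only if both its ends are. A subgraph $H\subseteq K$ is \emph{invariant} if $\gamma H=H$.

\subsection{Generic realizations}

A map $p:V(G)\to\mathbb{R}^2$ is \emph{symmetric} if $p(\gamma v)=C_3p(v)$ for all $v$. The frameworks $(G,p)$ with $p$ symmetric form the set $\mathscr{R}_{(G,\Ct,\Phi)}$.

\begin{defin}[\cite{Sgen,S}]
A symmetric map $p$ is \emph{$(\Ct,\Phi)$-generic}, or \emph{generic} for short, if every minor of $\R(K,\cdot)$ that vanishes at $p$ vanishes at all symmetric maps. The graph $G$ is \emph{$(\Ct,\Phi)$-generically isostatic} if every framework $(G,p)$ with $p$ generic is isostatic.
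\end{defin}

Generic maps exist, because the symmetric maps form a real vector space and the minors are finitely many polynomials on it. If $p$ is generic, then
\begin{equation}\label{maxrank}
\rank\R(H,q)\le\rank\R(H,p)\quad\text{for all $H\subseteq K$ and all symmetric $q$.}
\end{equation}
Taking single edges for $H$, we see that $(G,p)$ is a framework as soon as $\mathscr{R}_{(G,\Ct,\Phi)}\ne\emptyset$.

\begin{remark}\label{triangle}
If $j_\gamma=0$ and $p$ is generic, then the three rows of $\R(K,p)$ that belong to any triangle are independent. In particular, $p$ is injective. By (\ref{maxrank}), we only need one symmetric map under which the three vertices are not collinear. If they form an orbit, place them away from the origin. Otherwise, one of them shares its orbit with neither of the others. Place those two at distinct points, and then place the first off their line.
\end{remark}

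\subsection{Decomposition of the rigidity matrix}

Let $p$ be symmetric and $H\subseteq K$ be invariant. For a field $u$ on $H$, put $(\sigma u)(v)=C_3^{-1}u(\gamma v)$. From $p_{\gamma e}=C_3p_e$ we obtain
\begin{equation}\label{equivariant}
\R(H,p)\,\sigma u=\big(\R(H,p)u\big)\circ\gamma .
\end{equation}
This gives the familiar block decomposition \cite{KG,ST}, which we use in the following form. Suppose that $j_\gamma=0$, so that $H$ has $3n$ vertices and $3m$ edges, all in orbits of size three. With $\omega=e^{2\pi i/3}$ and $k\in\{-1,0,1\}$, let
\[
U_k=\{u:\ \sigma u=\omega^ku\},\qquad
F_k=\{f\in\mathbb{C}^{E(H)}:\ f\circ\gamma=\omega^kf\}.
\]
Values can be chosen freely on one element of each orbit, so $\dim U_k=2n$ and $\dim F_k=m$. Let $M_k$ be the space of motions in $U_k$, and let $S_k$ be the space of self-stresses in $F_k$.

By (\ref{equivariant}), $\R(H,p)$ is the direct sum of three maps $U_k\to F_k$. Under $\langle\cdot,\cdot\rangle$, the space $F_{-k}$ is dual to $F_k$ and annihilates the other two summands. Hence $S_{-k}$ is the annihilator of $\R(H,p)U_k$ in $F_{-k}$, the space of all self-stresses is $S_{-1}\oplus S_0\oplus S_1$, and
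\begin{equation}\label{index}
\dim M_k=2n-m+\dim S_{-k}.
\end{equation}
We call the self-stresses in $S_0$ \emph{symmetric}.

\section{Symmetric moves and tree partitions}

The following notions were introduced in \cite{S}.

\begin{defin}
Suppose that $j_\gamma=0$. Add three new vertices $v,w,z$ to $G$, and extend $\gamma$ by the cycle $(v\,w\,z)$.
\begin{itemize}
\item A \emph{$(\Ct,\Phi)$ vertex addition} adds the orbits of $\{v,v_1\}$ and $\{v,v_2\}$, where $v_1,v_2$ are distinct old vertices.
\item A \emph{$(\Ct,\Phi)$ edge split} deletes the orbit of an edge $\{v_1,v_2\}$ and adds the orbits of $\{v,v_1\}$, $\{v,v_2\}$ and $\{v,v_3\}$, where $v_3$ is a third old vertex.
\item A \emph{$(\Ct,\Phi)$ $\Delta$ extension} adds the triangle on $v,w,z$ and the orbit of $\{v,v_0\}$, where $v_0$ is an old vertex.
\end{itemize}
A \emph{$(\Ct,\Phi)$ construction sequence} for $G$ is a sequence of such moves that starts from $K_3$, with its vertices permuted cyclically, and ends with the graph $G$ and the automorphism $\Phi(C_3)$.
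\end{defin}

No graph in a construction sequence has a fixed vertex, so the moves are needed only when $j_\gamma=0$.

\begin{defin}
A \emph{$(\Ct,\Phi)$ 3Tree2 partition} is a 3Tree2 partition of the form $T,\gamma T,\gamma^2T$.
\end{defin}

\section{The main result}

\begin{theorem}[Schulze {\cite[Theorem 5.1]{S}}]\label{main}
For a graph $G$ with at least three vertices and a homomorphism $\Phi:\Ct\to\mathrm{Aut}(G)$ with $\gamma=\Phi(C_3)$, these four conditions are equivalent:
\begin{itemize}
\item[(i)] $\mathscr{R}_{(G,\Ct,\Phi)}$ is non-empty and $G$ is $(\Ct,\Phi)$-generically isostatic;
\item[(ii)] $G$ satisfies the Laman conditions and $j_\gamma=0$;
\item[(iii)] $G$ admits a $(\Ct,\Phi)$ construction sequence;
\item[(iv)] $G$ admits a proper $(\Ct,\Phi)$ 3Tree2 partition.
\end{itemize}
\end{theorem}

The work is done by two lemmas on self-stresses. We then deduce the implications one at a time.

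\begin{lemma}\label{product}
Let $j_\gamma=0$, let $p$ be generic, and let $H\subseteq K$ be invariant. If $u\in M_k$ and $s\in S_{-k}$, then the pointwise product $\lambda_us$ lies in $S_0$.
\end{lemma}

\begin{proof}
Since $J$ commutes with $C_3$, we have $u_{\gamma e}=\omega^kC_3u_e=\omega^k\lambda_u(e)Jp_{\gamma e}$. So $\lambda_u\in F_k$, and $\lambda_us\in F_0$.

Let $q$ be a symmetric map, and put $A=\R(H,p)$ and $B=\R(H,Jq)$. For real $t$ the map $p+tJq$ is symmetric, so $\rank(A+tB)\le\rank A$ by (\ref{maxrank}). This forces $Bu$ to lie in the image of $A$. To see this, let $Ax_1,\dots,Ax_r$ be a basis of that image. For $t\neq0$ we have $Bu=(A+tB)(u/t)$, so the $r+1$ vectors
\[
(A+tB)x_1,\ \dots,\ (A+tB)x_r,\ Bu
\]
lie in the image of $A+tB$ and are dependent. By continuity they are also dependent for $t=0$, as required.

As $s$ annihilates the image of $A$, we get
\[
0=\langle s,Bu\rangle=\sum_e s(e)\,\lambda_u(e)\,Jq_e\cdot Jp_e=\langle\lambda_us,Aq\rangle .
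\]
The symmetric maps $q$, restricted to $V(H)$, span $U_0$. Therefore $\lambda_us\in S_0$.
\end{proof}

\begin{lemma}\label{key}
Let $j_\gamma=0$, let $p$ be generic, and let $H\subseteq K$ be invariant. If $(H,p)$ is dependent, then $H$ is not sparse, and $(H,p)$ has a non-zero symmetric self-stress.
\end{lemma}

\begin{proof}
We may assume that $H$ is a minimal dependent invariant graph. If an element of $S_k$ vanishes on an edge, then it vanishes on the orbit of that edge, and so everywhere, by minimality. In particular, $\dim S_0\le1$. Minimality also implies that $H$ has no isolated vertex and that its components form a single orbit. Their number $c$ is thus $1$ or $3$.

Let $L_k$ be the space of fields in $U_k$ that are constant on each component. If $c=3$, then $\dim L_k=2$. If $c=1$, then $\dim L_0=0$ and $\dim L_{\pm1}=1$, because the eigenvalues of $C_3$ are $\omega$ and $\omega^{-1}$.

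Choose a non-zero $s\in S_{-k}$, with $k=0$ if possible. Lemma \ref{product} gives a linear map
\[
M_k\to S_0,\qquad u\mapsto\lambda_us ,
\]
whose kernel is $L_k$, since $s$ vanishes nowhere. Together with (\ref{index}), this yields
\begin{equation}\label{count}
2n-m<\dim M_k\le\dim L_k+\dim S_0\le c ,
\end{equation}
where the last step uses that $S_0=0$ if $k\ne0$.

Multiplying by $3$, we find $|E(H)|>2|V(H)|-3c$, so some component of $H$ is not sparse. Moreover, $M_0$ contains the $(c-1)$-dimensional space $L_0$ and the rotation $Jp\notin L_0$. Hence $\dim M_0\ge c>2n-m$, and (\ref{index}) gives $S_0\ne0$.
\end{proof}

\begin{lemma}\label{iitoi}
Condition (ii) implies condition (i).
\end{lemma}

\begin{proof}
Let $p$ be any generic map. Then $(G,p)$ is a framework by Remark \ref{triangle}, and it is independent by Lemma \ref{key}. Its motions form a space of dimension $2|V(G)|-|E(G)|=3$, so they are all rigid.
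\end{proof}

The converse is the trace computation of \cite{FG,cfgsw}.

\begin{lemma}\label{itoii}
Condition (i) implies condition (ii).
\end{lemma}

\begin{proof}
Let $p$ be generic, so that $(G,p)$ is an isostatic framework. It has a bar, since otherwise every field would be a motion. Thus $\R(G,p)$ is onto and has a $3$-dimensional kernel. With Remark \ref{maxwell}, this gives the Laman conditions.

Fixed vertices lie at the origin, so no two of them are adjacent and no edge is fixed. Hence $f\mapsto f\circ\gamma$ has trace $0$ on $\mathbb{C}^{E(G)}$. By (\ref{equivariant}), $\sigma$ then has the same trace on all fields as on the rigid motions. The first trace is $j_\gamma\operatorname{tr}C_3^{-1}=-j_\gamma$. The second is $1+\operatorname{tr}C_3^{-1}=0$, because $\sigma$ fixes $Jp$ and acts as $C_3^{-1}$ on the constant fields.
\end{proof}

Lemma \ref{key} allows us to apply the classical argument for reversing an edge split (see \cite{TW}) to whole orbits.

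\begin{lemma}\label{iitoiii}
Condition (ii) implies condition (iii).
\end{lemma}

\begin{proof}
If $|V(G)|=3$, then $G=K_3$ and $\gamma$ is a $3$-cycle. Otherwise $|V(G)|\ge6$, and by induction it suffices to obtain $G$ by one move from a graph that satisfies (ii).

The average valence is less than $4$, so some vertex $v$ has valence at most $3$. Let $O$ be its orbit, and let $G'=G-O$. Since $G'$ is sparse, at least six edges meet $O$, and if there are exactly six, then $G'$ satisfies (ii). The set $O$ induces either a triangle or no edge. In the first case $v$ must have valence $3$, and $G$ is a $(\Ct,\Phi)$ $\Delta$ extension of $G'$. In the second case, either $v$ has valence $2$ and $G$ is a $(\Ct,\Phi)$ vertex addition of $G'$, or $v$ has three neighbors $v_1,v_2,v_3$ in $G'$.

Only the last possibility remains to be treated. Call a pair $e\subseteq\{v_1,v_2,v_3\}$ \emph{missing} if $e\notin E(G)$, and for such a pair let $G_e=G'+\{e,\gamma e,\gamma^2e\}$. This graph has $2|V(G')|-3$ edges, and $G$ is a $(\Ct,\Phi)$ edge split of it. Fix a generic $p$. By Remark \ref{maxwell}, we are done if some $(G_e,p)$ is independent.

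Suppose that there is no such $e$. By Lemma \ref{key}, each $(G_e,p)$ has a non-zero symmetric self-stress $s_e$. By the same lemma $(G,p)$ is independent, so $s_e(e)\ne0$. The complete graph on $v,v_1,v_2,v_3$ is not sparse, and therefore has a self-stress $\tau\ne0$. By Remark \ref{triangle}, $\tau$ is non-zero on some edge at $v$. Now
\[
\tau+\tau\circ\gamma+\tau\circ\gamma^2
\]
is a symmetric self-stress of $(K,p)$. It agrees with $\tau$ on the edges at $v$, and it is supported on $E(G)$ and the orbits of the missing pairs. Cancel it on each of these orbits by subtracting a multiple of a corresponding $s_e$. This does not affect the edges at $v$, so we are left with a non-zero self-stress of $(G,p)$, a contradiction.
\end{proof}

The next proof is that of \cite{S}, written in terms of a single tree.

\begin{lemma}\label{iiitoiv}
Condition (iii) implies condition (iv).
\end{lemma}

\begin{proof}
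The trees $T,\gamma T,\gamma^2T$ form a 3Tree2 partition if $T$ contains exactly one edge of each edge orbit and exactly two vertices of each vertex orbit. In $K_3$, let $T$ be one edge. We update $T$ after each move, using that every old vertex $x$ has $\gamma^ix\in V(T)$ for two values of $i\in\{0,1,2\}$.
\begin{itemize}
\item Vertex addition: choose $i\ne l$ with $\gamma^iv_1,\gamma^lv_2\in V(T)$, and attach the pendant edges $\gamma^i\{v,v_1\}$ and $\gamma^l\{v,v_2\}$.
\item Edge split: choose $i$ with $\gamma^i\{v_1,v_2\}\in E(T)$, and subdivide this edge by $\gamma^iv$. Then choose $l\ne i$ with $\gamma^lv_3\in V(T)$, and attach the pendant edge $\gamma^l\{v,v_3\}$.
\item $\Delta$ extension: choose $i$ with $\gamma^iv_0\in V(T)$, and attach the path $\gamma^iv_0,\gamma^iv,\gamma^{i+1}v$.
\end{itemize}
In each case $T$ remains a tree of the required kind.

The first two symmetric moves consist of three ordinary moves each. So does a $\Delta$ extension: join $v$ to $v_0$ and $\gamma v_0$, split $\{v,\gamma v_0\}$ by $w$ with third neighbor $\gamma^2v_0$, and split $\{w,\gamma^2v_0\}$ by $z$ with third neighbor $v$. Thus $G$ is sparse by Remark \ref{moves}, and the partition is proper by Remark \ref{trees}.
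\end{proof}

\begin{lemma}\label{ivtoii}
Condition (iv) implies condition (ii).
\end{lemma}

\begin{proof}
Remark \ref{trees} gives the Laman conditions. A fixed vertex would lie in all three trees or in none, so $j_\gamma=0$.
\end{proof}

We have shown that (i)$\Leftrightarrow$(ii) and that (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(ii), so Theorem \ref{main} is proved.

Laman's Theorem was not used, and its non-trivial direction is in fact a consequence of Lemma \ref{key}: apply the lemma to three disjoint copies of a sparse graph, permuted cyclically.

\section{Further remarks}

\subsection{Frameworks with redundant bars}

In the proof of Lemma \ref{key}, the motions that are rigid on each component show that $\dim M_k\ge c$ for every $k$. By (\ref{index}) and (\ref{count}), all three spaces $S_k$ are therefore non-zero. So, for $j_\gamma=0$ and generic $p$, adding an edge orbit to an independent invariant graph raises the rank by $3$ or not at all. It follows that $(G,p)$ is infinitesimally rigid if and only if $G$ has an invariant spanning subgraph that satisfies the Laman conditions. The corresponding result in terms of gain graphs is due to Schulze and Tanigawa \cite{ST}.

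\subsection{Other point groups}

The proof of Lemma \ref{product} uses that $J$ commutes with the symmetry, which holds for all rotations and fails for reflections. The count (\ref{count}) also uses that no bar is fixed and that every non-trivial character of $\Ct$ occurs among the translations. For a half-turn or a reflection, the conjecture of \cite{cfgsw} was proved by inductive methods in \cite{S2}. We leave open whether a count like (\ref{count}) can replace those inductions, and whether it applies to the dihedral groups.

\begin{thebibliography}{99}

\bibitem{ADT} D. Antolini, S. Dewar and S. Tanigawa, Dilworth truncations and Hadamard products of linear spaces, arXiv:2508.04798, 2025.

\bibitem{Bernstein} D. I. Bernstein, Generic symmetry-forced infinitesimal rigidity: translations and rotations, \emph{SIAM J. Appl. Algebra Geom.} 6 (2022), 190--215.

\bibitem{Connelly} R. Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

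\bibitem{cfgsw} R. Connelly, P. W. Fowler, S. D. Guest, B. Schulze and W. Whiteley, When is a symmetric pin-jointed framework isostatic?, \emph{Int. J. Solids Struct.} 46 (2009), 762--773.

\bibitem{Crapo} H. Crapo, \emph{On the generic rigidity of plane frameworks}, research report, INRIA, 1990.

\bibitem{Flanders} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{FG} P. W. Fowler and S. D. Guest, A symmetry extension of Maxwell's rule for rigidity of frames, \emph{Int. J. Solids Struct.} 37 (2000), 1793--1804.

\bibitem{Henneberg} L. Henneberg, \emph{Die graphische Statik der starren Systeme}, Teubner, Leipzig, 1911.

\bibitem{JKT} T. Jord\'an, V. E. Kaszanitzky and S. Tanigawa, Gain-sparsity and symmetry-forced rigidity in the plane, \emph{Discrete Comput. Geom.} 55 (2016), 314--372.

\bibitem{KG} R. D. Kangwai and S. D. Guest, Symmetry-adapted equilibrium matrices, \emph{Int. J. Solids Struct.} 37 (2000), 1525--1548.

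\bibitem{Laman} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{LS} A. La Porta and B. Schulze, Rigidity of symmetric frameworks with non-free group actions on the vertices, arXiv:2407.13612, 2024.

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{MT} J. Malestein and L. Theran, Frameworks with forced symmetry I: reflections and rotations, \emph{Discrete Comput. Geom.} 54 (2015), 339--367.

\bibitem{PG} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{Sgen} B. Schulze, Injective and non-injective realizations with symmetry, arXiv:0808.1761, 2008.

\bibitem{Sthesis} B. Schulze, \emph{Combinatorial and Geometric Rigidity with Symmetry Constraints}, Ph.D. thesis, York University, Toronto, 2009.

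\bibitem{S} B. Schulze, Symmetric versions of Laman's Theorem, \emph{Discrete Comput. Geom.} 44 (2010), 946--972; arXiv:0907.1958.

\bibitem{S2} B. Schulze, Symmetric Laman theorems for the groups $\mathcal{C}_2$ and $\mathcal{C}_s$, \emph{Electron. J. Combin.} 17 (2010), R154.

\bibitem{ST} B. Schulze and S. Tanigawa, Infinitesimal rigidity of symmetric bar-joint frameworks, \emph{SIAM J. Discrete Math.} 29 (2015), 1259--1286.

\bibitem{Tanigawa} S. Tanigawa, Matroids of gain graphs in applied discrete geometry, \emph{Trans. Amer. Math. Soc.} 367 (2015), 8597--8641.

\bibitem{Tay} T.-S. Tay, A new proof of Laman's theorem, \emph{Graphs Combin.} 9 (1993), 365--370.

\bibitem{TW} T.-S. Tay and W. Whiteley, Generating isostatic frameworks, \emph{Structural Topology} 11 (1985), 21--69.

\end{thebibliography}

\end{document}
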